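\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{prob}[lemma]{Problem}

\newcommand{\one}{\mathbf 1}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Sym}{Sym}

\title{Primitive Groups Synchronizing a Transformation of Large Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A permutation group $G$ \emph{synchronizes} a map $f$ if the semigroup $\langle G,f\rangle$ contains a constant. Ara\'ujo, Bentz, Cameron, Royle and Schaefer conjectured that a primitive group of degree $n$ synchronizes every singular map of rank greater than $n/2$, and established this for ranks at least $n-4$.

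We prove the conjecture for every group in whose orbital graphs all non-trivial eigenvalues have modulus at most one fifth of the valency. In particular, it holds for the groups of Lie type, of every type and Lie rank, acting on the cosets of a maximal parabolic subgroup, over fields with $q\ge27$ elements. For these groups an unsynchronized singular map has rank $O(n/q)$, and this order of magnitude is attained. We also obtain the conjecture for wide classes of affine and diagonal groups. By a second method we show that every primitive group synchronizes all singular maps of rank greater than $n-1-d/3$, where $d$ is the least valency of an orbital graph. The conjecture for arbitrary primitive groups remains open.

\medskip
\noindent\emph{2020 Mathematics Subject Classification}: 20B15, 20M20, 05C50, 68Q70.
\end{abstract}

\section{Introduction}

A robot stands somewhere on a $3\times3$ board, out of sight of its operator. Some of the commands it obeys are reversible: they permute the rows, permute the columns, or reflect the board in its diagonal. One further command is irreversible, and the operator hopes to use it to bring the robot to a known square. If this command sends $(i,j)$ to $(i+j,0)$, with addition modulo~$3$, there is no hope: two squares in a common row or column are always taken to two such squares. But if the command merely identifies one square with another, the operator will succeed. A command that forgets little is thus more useful than one that forgets a lot. We investigate how general this phenomenon is.

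The board and its commands form an automaton, and the operator is looking for a reset word. In algebraic terms, we have a permutation group $G$ on a set $X$ of size $n$, and a singular (that is, non-invertible) map $f$ on $X$. The \emph{rank} of $f$ is the size of its image, and $G$ \emph{synchronizes} $f$ if $\langle G,f\rangle$ contains a map of rank~$1$. The subject is surveyed in \cite{acs,cam}.

Neumann \cite{pmn} showed that, for transitive $G$, the maps of least rank in $\langle G,f\rangle$ are \emph{uniform}: their kernel classes have equal sizes. Ara\'ujo, Bentz and Cameron \cite{abc} compared the kernels of different maps of least rank, and deduced that several families of primitive groups synchronize every non-uniform map. They expected the same of all primitive groups. Counterexamples were later found by Ara\'ujo, Bentz, Cameron, Royle and Schaefer \cite{abcrs}. These all have small rank, and the following conjecture was proposed in that paper.

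\begin{conjecture}\label{conj}
A primitive group of degree $n$ synchronizes every map of rank $r$ with $n/2<r<n$.
\end{conjecture}

For a general primitive group this is known when $r=n-1$ (Rystsov \cite{rys}), when $r=n-2$ (Ara\'ujo and Cameron \cite{ac}), and when $r=n-3$ or $n-4$ \cite{abcrs}. The last paper also treats $r\ge n-1-\sqrt{n-1}/12$ for groups of permutation rank~$3$. Roberson \cite{rob} then proved that every endomorphism of a primitive strongly regular graph is an automorphism or a colouring, which gives the conjecture for permutation rank~$3$; see \cite{gkk} for recent extensions of his method. As far as we know, the whole range of ranks has been reached only for groups whose invariant graphs can be analysed one at a time.

We give two methods that avoid such an analysis. Both start, like \cite{abc}, from the kernels of the maps of least rank. Instead of comparing these kernels in pairs, we take the linear span of all their classes.

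The first method counts dimensions in this span. If the non-trivial eigenvalues of each orbital graph of $G$ have modulus at most $\eta<1$ times its valency, we show that an unsynchronized singular map has rank less than $2\eta n/(1-\eta)$ (Theorem~\ref{main}). This proves Conjecture~\ref{conj} when $\eta\le1/5$. The method settles the conjecture for
\begin{itemize}
\item the simple groups of Lie type over $\GF(q)$, $q\ge27$, in all their maximal parabolic actions, including the classical groups on totally singular subspaces;
\item the affine groups for which no hyperplane contains more than a third of an orbit of non-zero vectors;
\item the diagonal groups with socle $T\times T$, where $T$ is of Lie type over a sufficiently large field.
\end{itemize}
The permutation rank is unbounded in each of these families, and for none of them is it known exactly which members synchronize all singular maps.

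The second method is combinatorial and applies to every primitive group. It shows that an unsynchronized singular map has rank at most $n-1-d/3$, where $d$ is the least valency of an orbital graph (Theorem~\ref{second}). This improves the general bound of \cite{abcrs} as soon as $d>12$. We do not prove Conjecture~\ref{conj} in full, and the last section describes what remains.

\section{First method: notation and preliminary results}

Maps act on the right. Throughout, $f$ is a singular map of rank $r$ on $X$. We write $\delta=n-r$ and $H=X\setminus Xf$, so that $|H|=\delta\ge1$. The space $\RR^X$ has its usual inner product, $\one_B$ is the characteristic function of a set $B$, and $\one=\one_X$. The map $f$ acts on $\RR^X$ in two ways:
\[
(f^*\psi)(x)=\psi(xf),\qquad (uf)(y)=\sum_{x:\,xf=y}u(x).
\]

Suppose that $G$ is a primitive group that does not synchronize $f$. Let $k$ be the least rank in $M=\langle G,f\rangle$, so that $2\le k<n$. We call the kernel classes of the elements of rank $k$ \emph{cells}, and the images of these elements \emph{sections}. The following facts are known \cite{pmn,abc}.

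\begin{lemma}\label{cells}
\begin{itemize}
\item[(a)] Every section meets every cell in exactly one point.
\item[(b)] Every cell has $n/k$ points.
\item[(c)] The inverse image of a cell under an element of $M$ is a cell.
\item[(d)] Given two distinct points, some cell contains exactly one of them.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $a,b\in M$ have rank $k$, then so has $ab$. Hence $Xa$ is a transversal for the kernel of $b$.

(b) Let $S$ be a section and $B$ a cell. The average of $|Sg\cap B|$ over $g\in G$ is $k|B|/n$, and it equals $1$ by (a).

(c) If $a\in M$ and $b\in M$ has rank $k$, then $ab$ has the same image as $b$. Its kernel classes are the inverse images under $a$ of those of $b$.

(d) Lying in exactly the same cells is a $G$-invariant equivalence relation. It is not universal, since $k\ge2$, so it is equality.
\end{proof}

We now pass to linear algebra, as is done for related purposes in \cite{as,acs}. Put
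\[
W=\operatorname{span}\{\one_B-\tfrac1k\one : B\text{ a cell}\},\qquad
U=\{u\in\RR^X:\langle u,\one_B\rangle=0\text{ for all cells }B\}.
\]

\begin{lemma}\label{spaces}
The spaces $W$ and $U$ are non-zero, $G$-invariant and spanned by rational vectors, and $\one^\perp$ is their orthogonal direct sum. Moreover, $f^*W\subseteq W$ and $Uf\subseteq U$.
\end{lemma}

\begin{proof}
We have $W\subseteq\one^\perp$ by Lemma~\ref{cells}(b). Since $X$ can be partitioned into cells, $U=\one^\perp\cap W^\perp$. Rationality is clear. The space $W$ is non-zero because $k\ge2$. If $S$ is a section, then the non-zero vector $\one_S-\frac kn\one$ lies in $U$, by Lemma~\ref{cells}(a),(b). The invariance statements follow from Lemma~\ref{cells}(c), since $f^*\one_B=\one_{Bf^{-1}}$ and $\langle uf,\psi\rangle=\langle u,f^*\psi\rangle$.
\end{proof}

An \emph{orbital graph} of a primitive group $K$ on $X$ is a graph whose edge set is an orbit of $K$ on $2$-subsets. If it has adjacency matrix $A$ and valency $e$, its \emph{normalized eigenvalues} are the eigenvalues of $A/e$ on $\one^\perp$. Let $\theta=\theta(K)$ be the largest, and $-\nu=-\nu(K)$ the smallest, normalized eigenvalue of any orbital graph of $K$, and put
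\[
\eta=\eta(K)=\max\{\theta,\nu\}.
\]
Then $\nu>0$. Also $\theta<1$, because the orbital graphs of a primitive group are connected.

\begin{lemma}\label{proj}
Let $V\subseteq\one^\perp$ be a $K$-invariant subspace of dimension $\omega n$, and let $P$ be the matrix of the orthogonal projection onto $V$. Then
\begin{itemize}
\item[(a)] $P(x,x)=\sum_yP(x,y)^2=\omega$ for all $x$;
\item[(b)] $-\nu\omega\le P(x,y)\le\theta\omega$ whenever $x\ne y$;
\item[(c)] $\displaystyle\sum_{x\in H,\ y\notin H}P(x,y)^2\ \ge\ (1-\theta)\,\omega(1-\omega)\,\delta r/n$.
\end{itemize}
\end{lemma}

\begin{proof}
The matrix $P$ is symmetric, idempotent and $K$-invariant, with trace $\omega n$. This gives (a).

Let $A$ and $e$ belong to the orbital graph containing the edge $\{x,y\}$. Then $\tr(AP)=neP(x,y)$. This number is also the sum of $\langle v,Av\rangle$ over an orthonormal basis of $V$, so it lies between $-\nu e\omega n$ and $\theta e\omega n$. This is (b).

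Put $v=\one_H-\frac\delta n\one\in\one^\perp$. The number of edges of this orbital graph with exactly one end in $H$ is
\[
\langle v,(eI-A)v\rangle\ge(1-\theta)e\|v\|^2=(1-\theta)e\,\delta r/n.
\]
Multiply by the constant value of $P(x,y)^2$ on its edges, and sum over the orbital graphs. Since $\sum_{y\ne x}P(x,y)^2=\omega-\omega^2$, we obtain (c).
\end{proof}

\section{First method: the main result}

Lemma~\ref{proj}(c) bounds a certain sum from below. If $V$ is invariant under $f^*$, the rank--nullity theorem bounds the same sum from above.

\begin{lemma}\label{cut}
In the situation of Lemma~\ref{proj}, suppose that $f^*V\subseteq V$, and let $\mu$ be the largest off-diagonal entry of $P$. Then
\[
\sum_{x\in H,\ y\notin H}P(x,y)^2\le\delta\mu .
\]
\end{lemma}

\begin{proof}
Call the sum on the left $\sigma$. The kernel $V_0$ of $f^*$ on $\RR^X$ consists of the functions supported in $H$. Its image $V_1$ consists of the functions that are constant on the kernel classes of $f$. Since $f^*V\subseteq V$,
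\begin{equation}\label{rn}
\omega n=\dim V\le\dim(V\cap V_0)+\dim(V\cap V_1).
\end{equation}
Let $Q_i$ be the orthogonal projection onto $V_i$. A positive semidefinite matrix that fixes a subspace pointwise has trace at least the dimension of that subspace. We apply this remark twice.

First, $(Q_0PQ_0)^2$ fixes $V\cap V_0$ pointwise. By Lemma~\ref{proj}(a),
\[
\dim(V\cap V_0)\le\sum_{x,y\in H}P(x,y)^2=\omega\delta-\sigma .
\]

Second, $PQ_1P$ fixes $V\cap V_1$ pointwise. The entry $Q_1(x,y)$ is $1/|F|$ if $x$ and $y$ lie in the same kernel class $F$, and is $0$ otherwise. There are $r$ classes, and $\sum_F(|F|-1)=\delta$. Hence
\[
\dim(V\cap V_1)\le\tr(PQ_1)=\sum_F\frac1{|F|}\sum_{x,y\in F}P(x,y)\le\omega r+\delta\mu .
\]
Substituting both estimates in (\ref{rn}), and using $r+\delta=n$, we get $\sigma\le\delta\mu$.
\end{proof}

\begin{lemma}\label{linear}
Let $K$ be a primitive group on $X$. If some $K$-invariant subspace $V$ with $0\ne V\subsetneq\one^\perp$ satisfies $f^*V\subseteq V$, then
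\[
\frac rn<\frac{\theta(K)+\nu(K)}{1-\theta(K)}.
\]
\end{lemma}

\begin{proof}
By Lemmas~\ref{proj}(c) and~\ref{cut},
\[
\omega(1-\omega)(1-\theta)\,r/n\le\mu .
\]
Lemma~\ref{proj}(b) gives $\mu\le\theta\omega$, and so
\[
(1-\omega)(1-\theta)\,r/n\le\theta .
\]
Let $P'$ be the projection onto $\one^\perp\cap V^\perp$, a $K$-invariant space of dimension less than $(1-\omega)n$. For $x\ne y$, Lemma~\ref{proj}(b) applied to $P'$ gives $P(x,y)=-\frac1n-P'(x,y)<\nu(1-\omega)$. Therefore
\[
\omega(1-\theta)\,r/n<\nu .
\]
Adding the last two displayed inequalities eliminates $\omega$ and proves the lemma.
\end{proof}

\begin{theorem}\label{main}
Let $G$ be a primitive group of degree $n$. If $G$ does not synchronize a singular map of rank $r$, then
\[
r<\frac{\theta(G)+\nu(G)}{1-\theta(G)}\,n .
\]
Thus $r<2\eta n/(1-\eta)$ whenever $\eta(G)\le\eta<1$. In particular, Conjecture~\ref{conj} holds for $G$ if $\eta(G)\le1/5$.
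\end{theorem}

\begin{proof}
By Lemma~\ref{spaces} we may apply Lemma~\ref{linear} with $K=G$ and $V=W$.
\end{proof}

The bound cannot be improved by more than a factor of $2$. Let $q$ be an odd prime power and let $G$ consist of the maps $x\mapsto a^2x+b$ of $\GF(q^2)$, with $a\ne0$. Its orbital graphs are the Paley graph and its complement, so $\theta=1/(q+1)$ and $\nu=1/(q-1)$, and the theorem gives $r<2q^2/(q-1)$. The Paley graph has clique number and chromatic number $q$. A colouring onto a clique is therefore an unsynchronized map of rank $q$.

\section{First method: examples}

A map synchronized by a group is synchronized by all its overgroups, so each result below passes to overgroups in $\Sym(X)$.

\paragraph{Examples from buildings}
Let $T$ be a finite simple group of Lie type over $\GF(q)$, and let $X$ be the set of cosets of a maximal parabolic subgroup. Then $X$ is the set of vertices of one type in the building of $T$, and each panel of this building lies in at least $q+1$ chambers. We refer to \cite{ab} for buildings. The next estimate does not depend on the Lie rank. Its proof uses the method of angles between subspaces, due to Dymara and Januszkiewicz \cite{dj} and Kassabov \cite{kas}.

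\begin{lemma}\label{building}
If $q\ge5$, then
\[
\eta(T)\le\frac4{q-2\sqrt q+4}+\frac1{q^2}\le\frac6q .
\]
\end{lemma}

\begin{proof}
If the Lie rank is $1$, then $T$ is $2$-transitive and $\eta=1/(n-1)\le1/q$. So assume that it is at least $2$. Let $(m_{ij})$ be the Coxeter matrix, let $s$ be the type of the vertices in $X$, and put $\varepsilon=2/\sqrt q<1$.

We work with real functions on the chambers, with inner product given by averaging. Let $E_i$ be the orthogonal projection that averages over each class of $i$-adjacent chambers, and let $D_i=I-E_i$. We regard a function on $X$ as a function on chambers that depends only on the vertex of type $s$. It is then killed by $D_i$ for every $i\ne s$.

\smallskip
\emph{Step 1.} For $i\ne j$ and every function $z$,
\begin{equation}\label{angle}
\langle D_iz,D_jz\rangle\ge-\varepsilon\cos(\pi/m_{ij})\,\|D_iz\|\,\|D_jz\| .
\end{equation}
Put $m=m_{ij}$. If $m=2$, the projections commute and the left side is non-negative. Otherwise each $\{i,j\}$-residue is a generalized $m$-gon with parameters $a,b\ge q$, where $m\in\{3,4,6,8\}$, and $a=b$ if $m=3$. The non-zero singular values of $E_iE_j$ are the numbers $\lambda/\sqrt{(a+1)(b+1)}$, for $\lambda$ a positive eigenvalue of the incidence graph of this polygon. Apart from $\lambda^2=(a+1)(b+1)$, these eigenvalues satisfy $\lambda^2\le a+b+2\sqrt{ab}\cos(2\pi/m)$; see \cite[Section~6.5]{bcn}. The right side is at most $4\cos^2(\pi/m)\,ab/q$. So every singular value other than $1$ is at most $\varepsilon\cos(\pi/m)$.

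By Jordan's lemma on two projections, the space is an orthogonal sum of invariant lines and planes, such that in each plane the ranges of $E_i$ and $E_j$ are distinct lines. The cosine of the angle between these lines is a singular value less than $1$, and the ranges of $D_i$ and $D_j$ make the same angle. So (\ref{angle}) holds on each plane. On each invariant line its left side is non-negative. Summing, and using the Cauchy--Schwarz inequality, gives (\ref{angle}).

\smallskip
\emph{Step 2.} If $v$ is a function on $X$ with mean $0$ and $\|v\|=1$, then
\begin{equation}\label{beta}
\|E_sv\|^2\le\beta:=\frac{\varepsilon^2}{1-\varepsilon+\varepsilon^2}=\frac4{q-2\sqrt q+4}.
\end{equation}
Let $C$ be the matrix with zero diagonal and off-diagonal entries $\cos(\pi/m_{ij})$. The Weyl group is finite, so $I-C$ is positive definite. As $C$ has non-negative entries, its operator norm is less than $1$. Hence $I-\varepsilon C$ is positive definite, and since $C_{ss}=0$,
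\[
\bigl((I-\varepsilon C)^{-1}\bigr)_{ss}=\sum_{l\ge0}\varepsilon^l(C^l)_{ss}\le1+\frac{\varepsilon^2}{1-\varepsilon}=\frac1{1-\beta}.
\]
The building is connected, so the kernel of $\sum_iD_i$ consists of the constants. We may therefore write $v=\sum_iD_iz$ for some $z$. Let $\alpha$ be the vector with entries $\alpha_i=\|D_iz\|$. By (\ref{angle}), $1=\|v\|^2\ge\alpha^\top(I-\varepsilon C)\alpha$. The Cauchy--Schwarz inequality for this positive definite form now gives $\alpha_s^2\le1/(1-\beta)$. On the other hand,
\[
1=\sum_i\langle D_iz,v\rangle=\langle D_sz,D_sv\rangle\le\alpha_s\|D_sv\| .
\]
Thus $\|D_sv\|^2\ge1-\beta$, which is (\ref{beta}).

\smallskip
\emph{Step 3.} For $w$ in the Weyl group, let $A_w$ be the operator that averages over the chambers at Weyl distance $w$ from a given chamber. It is doubly stochastic, so it has norm at most $1$. Moreover $A_{ww'}=A_wA_{w'}$ when the lengths of $w$ and $w'$ add. If the $s$-adjacency classes have size $q_s+1$, then $A_s=E_s-D_s/q_s$.

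The orbits of $T$ on ordered pairs of distinct points of $X$ correspond to the non-trivial double cosets of the subgroup generated by the simple reflections other than $s$. Take such an orbit, and let $w$ be the shortest element of its double coset. The group $T$ is transitive on pairs of chambers at Weyl distance $w$, so $\langle v,A_wv\rangle$ is the average of $v(x)v(y)$ over the orbit. This is the Rayleigh quotient of $v$ for the normalized adjacency matrix of the corresponding orbital graph.

If $w=s$, this quotient lies between $-1/q$ and $\beta$, and $\beta\ge1/q$. Otherwise a reduced word for $w$ begins and ends with $s$, so $A_w=A_sA_{w'}A_s$ for some $w'$, and
\[
|\langle v,A_wv\rangle|\le\|A_sv\|^2=\|E_sv\|^2+\|D_sv\|^2/q_s^2\le\beta+1/q^2 .
\]
Hence $\eta(T)\le\beta+1/q^2$. Finally, $1-\varepsilon+\varepsilon^2\ge3/4$ gives $\beta\le16/(3q)$.
\end{proof}

\begin{theorem}\label{lie}
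Let $T$ be a finite simple group of Lie type over $\GF(q)$, with $q\ge27$, acting on the $n$ cosets of a maximal parabolic subgroup. Then Conjecture~\ref{conj} holds for $T$. Moreover, $T$ synchronizes every singular map of rank at least $12n/(q-6)$.
\end{theorem}

\begin{proof}
The first bound in Lemma~\ref{building} decreases with $q$ and is less than $0.196$ at $q=27$. Apply Theorem~\ref{main} with $\eta=1/5$ and with $\eta=6/q$.
\end{proof}

The order $n/q$ is attained. For $q$ even, the quadrangle of $\PSp(4,q)$ has spreads and ovoids, and the map that sends each line of a spread to its point on an ovoid is not synchronized \cite{abc}. Its rank is $q^2+1=n/(q+1)$.

\paragraph{Examples from affine groups}
Let $G$ be a primitive affine group on $X=\GF(p)^m$, with $p$ prime, and let $G_0$ be the stabilizer of the zero vector. Let $\varphi$ be the maximum of $|O\cap Z|/|O|$, where $O$ runs over the orbits of $G_0$ on non-zero vectors and $Z$ over the subspaces of codimension~$1$. Since $G_0$ is irreducible, $\varphi<1$.

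\begin{theorem}\label{affine}
A singular map not synchronized by $G$ has rank less than $\varphi n/(1-\varphi)$. In particular, Conjecture~\ref{conj} holds for $G$ if $\varphi\le1/3$.
\end{theorem}

\begin{proof}
The space $W$ is invariant under translations, so its complexification is spanned by characters of $X$. Since $W$ is spanned by rational vectors, this set of characters is closed under the Galois conjugations $\chi\mapsto\chi^a$, for $0<a<p$. Hence $W$ is invariant under the group $K$ generated by $G$ and the non-zero scalars.

An orbital graph of $K$ is a Cayley graph whose connection set is the union of the non-zero scalar multiples of an orbit $O$. Take a non-trivial character, and let $\alpha$ be the proportion of $O$ in its kernel. This is also the proportion of the connection set in its kernel. The sum of the character over the non-zero vectors of a line is $p-1$ if the line lies in the kernel, and $-1$ otherwise. So the normalized eigenvalue is $(p\alpha-1)/(p-1)$. Thus
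\[
\theta(K)=\frac{p\varphi-1}{p-1},\qquad \nu(K)\le\frac1{p-1},
\]
and Lemma~\ref{linear} with $V=W$ gives the result.
\end{proof}

For example, when $m=2$, the number $1/\varphi$ is the least length of an orbit of $G_0$ on $1$-dimensional subspaces. So the conjecture holds for all basic affine groups of degree $p^2$, that is, those for which $G_0$ has no such orbit of length $1$ or $2$.

\paragraph{Examples from diagonal groups}
Let $T$ be a non-abelian simple group, and let $T\times T$ act on $T$ by left and right multiplication.

\begin{theorem}
For every $\gamma>0$ there is a number $q_0$ with the following property. If $T$ is of Lie type over $\GF(q)$, with $q\ge q_0$, then $T\times T$ synchronizes every singular map of rank at least $\gamma|T|$. In particular, Conjecture~\ref{conj} holds for these groups when $q$ exceeds an absolute constant.
\end{theorem}

\begin{proof}
The orbital graphs are the Cayley graphs defined by a non-identity conjugacy class $g^T$ together with its inverse. Their normalized eigenvalues are the real parts of the ratios $\chi(g)/\chi(1)$, for $\chi$ a non-trivial irreducible character. Gluck \cite{gluck} proved that these ratios tend to $0$ as $q\to\infty$, uniformly in $T$, $\chi$ and $g\ne1$. Apply Theorem~\ref{main}.
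\end{proof}

\section{Second method: vectors of minimal support}

We return to an arbitrary primitive group $G$ that does not synchronize $f$, and use the space $U$ in place of $W$. Let $t$ be the least size of the support of a non-zero vector in $U$. Call a vector of $U$ \emph{minimal} if its support has size $t$. Let $\mathcal Y$ be the set of supports of minimal vectors, and let $N=|\mathcal Y|$. A minimal vector is determined by its support up to a scalar, since otherwise we could eliminate a coordinate. By transitivity, each point lies in exactly $c=Nt/n$ members of $\mathcal Y$.

The case $t=2$ would correspond to the stable pairs used in the solution of the road colouring problem \cite{tra}. Primitivity excludes it, and a little more.

\begin{lemma}\label{four}
We have $t\ge4$.
\end{lemma}

\begin{proof}
Clearly $t\ge2$. Let $Y\in\mathcal Y$. By Lemma~\ref{cells}(d), the kernel of some element of rank $k$ has at least two classes meeting $Y$. A vector in $U$ sums to zero on each class, so each of these classes contains at least two points of $Y$.
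\end{proof}

If $u$ is minimal, then $uf\in U$ has support of size at most $t$. So either $uf=0$, or $f$ is injective on the support of $u$ and $uf$ is again minimal. We say accordingly that the support \emph{dies} or \emph{survives}. The next lemma uses the double count behind Plotkin's bound for codes \cite{plo}. Notice that it gives information precisely when $r>n/2$.

\begin{lemma}\label{half}
At most $2\delta N/n$ members of $\mathcal Y$ meet $H$.
\end{lemma}

\begin{proof}
Give each point the weight $1/|F|$, where $F$ is its kernel class under $f$, and let $a(Y)$ be the total weight of $Y$. The weight of $X$ is $r$, so
\[
\sum_{Y\in\mathcal Y}a(Y)=cr=Ntr/n .
\]
If $Y$ dies, then none of its points forms a kernel class by itself, and so $a(Y)\le t/2$.

Now let $Y_1,\dots,Y_s$, with $s\ge1$, be all the surviving supports with a given image $Y^*$. Scale their vectors $u_1,\dots,u_s$ so that the vectors $u_if$ are all equal. Then $u_i$ and $u_j$ agree on $Y_i\cap Y_j$, and the support of $u_i-u_j\in U$ is the symmetric difference of $Y_i$ and $Y_j$. Hence $|Y_i\cap Y_j|\le t/2$ for $i\ne j$.

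Let $n_x$ be the number of the sets $Y_i$ containing $x$. For each $y\in Y^*$, every $Y_i$ has exactly one point in $yf^{-1}$. By the Cauchy--Schwarz inequality,
\[
s^2\sum_{y\in Y^*}\frac1{|yf^{-1}|}\le\sum_xn_x^2=\sum_{i,j}|Y_i\cap Y_j|\le st+s(s-1)\frac t2 .
\]
The sum on the left equals $a(Y_i)$ for each $i$. Therefore $\sum_ia(Y_i)\le(s+1)t/2$.

Let $N_0$ be the number of members of $\mathcal Y$ disjoint from $H$. Each image $Y^*$ is one of these. Adding our estimates gives $Ntr/n\le(N+N_0)t/2$, that is, $N-N_0\le2\delta N/n$.
\end{proof}

\begin{theorem}\label{second}
Let $G$ be a primitive group of degree $n$, and let $d$ be the least valency of its orbital graphs. Then $G$ synchronizes every singular map of rank greater than $n-1-d/3$.
\end{theorem}

\begin{proof}
Suppose that $f$ is not synchronized. We have $\sum_Y|Y\cap H|=c\delta$. By Lemma~\ref{half}, at most $2c\delta/t$ terms of this sum are non-zero. Hence $\sum_Y|Y\cap H|^2\ge c\delta t/2$.

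For $x\ne y$, let $\lambda(x,y)$ count the members of $\mathcal Y$ containing both points. This number is constant on the edges of each orbital graph, and $\sum_{y\ne x}\lambda(x,y)=c(t-1)$. So $\lambda(x,y)\le c(t-1)/d$, and
\[
c\delta\,\frac{t-2}2\le\sum_Y|Y\cap H|\,(|Y\cap H|-1)=\sum_{\substack{x,y\in H\\x\ne y}}\lambda(x,y)\le\delta(\delta-1)\,\frac{c(t-1)}d .
\]
By Lemma~\ref{four}, $\delta-1\ge d(t-2)/(2t-2)\ge d/3$.
\end{proof}

\section{Second method: examples}

We now fix $\delta$ and ask which primitive groups can fail to synchronize a map of rank $n-\delta$. For $\delta\le4$ there are none \cite{abcrs}. Our first result needs no assumption on the orbits of the stabilizer.

\begin{theorem}\label{affine2}
If a primitive affine group of degree $n$ does not synchronize a singular map of rank $n-\delta$, then $n\le(3\delta)^{3\delta}$.
\end{theorem}

\begin{proof}
Let $X=\GF(p)^m$, with $p$ prime. Every non-zero orbit of $G_0$ spans $X$, so $m\le d<3\delta$ by Theorem~\ref{second}. It remains to exclude $p>3\delta$. Suppose that this inequality holds.

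If $f^*$ were injective on $W$, it would be surjective, and every cell would be a union of kernel classes of $f$. This contradicts Lemma~\ref{cells}(d). So some non-zero rational $\psi\in W$ is supported in $H$. Similarly, if $u\mapsto uf$ were injective on $U$, then every vector of $U$ would vanish on $H$, and transitivity would give $U=0$. So some non-zero rational $u\in U$ satisfies $uf=0$. It is supported on the kernel classes with more than one point, which together have at most $2\delta$ points. Since $u$ is orthogonal to every translate of $\psi$, at each character of $X$ one of the Fourier transforms $\hat u$ and $\hat\psi$ vanishes.

Consider any non-zero rational function $v$ with support of size $s<p$, and fix a point $x$ of the support. Suppose that $\hat v(\chi)=0$ for a non-trivial character $\chi$. The sums of $v$ over the $p$ cosets of $\ker\chi$ are then equal, by the irreducibility of the $p$th cyclotomic polynomial. Some coset misses the support, so all these sums are zero. Hence $x-y\in\ker\chi$ for some other point $y$ of the support. This conclusion also holds if $\chi$ is trivial and $\hat v(\chi)=0$. A non-zero vector lies in the kernel of exactly $n/p$ characters, so $\hat v$ has at most $(s-1)n/p$ zeros.

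Applying this to $\psi$ and $u$ gives $n\le(3\delta-2)n/p$, a contradiction.
\end{proof}

The last theorem depends on the Classification of Finite Simple Groups. It uses the Sims conjecture, proved in \cite{cpss}: the order of a point stabilizer $G_x$ in a primitive group is bounded by a function of the length of any orbit of $G_x$ on $X\setminus\{x\}$.

\begin{theorem}\label{fixed}
Fix $\delta\ge1$. The primitive groups that fail to synchronize some map of rank $n-\delta$, where $n$ is the degree, have point stabilizers of bounded order. For all but finitely many of them, the socle is a direct power of a simple group of Lie type.
\end{theorem}

\begin{proof}
Theorem~\ref{second} gives an orbit of $G_x$ on $X\setminus\{x\}$ of length less than $3\delta$, so $|G_x|$ is bounded. By Theorem~\ref{affine2} we may assume that the socle is $T^l$, with $T$ non-abelian simple. The socle is transitive and $G$ has at most two minimal normal subgroups, so $G_x$ has at most two orbits on the simple factors. Thus $l$ is bounded. As $n\le|T|^l$, each $T$ accounts for only finitely many groups $G$.

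By the O'Nan--Scott theorem \cite[Chapter~4]{dm}, either $T$ is a subquotient of $G_x$, or $G$ is of almost simple or product action type. In the first case $|T|$ is bounded. In the second, $G_x$ has as a subquotient the point stabilizer of a primitive almost simple group with socle $T$. If $T=A_m$ with $m\ge7$, that stabilizer is a maximal subgroup of $A_m$ or $S_m$. It has order at least $m$, so $m$ is bounded. There are only finitely many sporadic groups, and the result follows.
\end{proof}

\section{Problems}

Conjecture~\ref{conj} remains open in general. Theorem~\ref{main} says nothing when $\theta(G)\ge1/2$, and the following example shows a limit of the second method. Let $G=S_q\wr S_2$ act on a $q\times q$ board, with $q\ge3$, and let $f$ move the first row onto the second and fix all other squares. The arrays with zero row and column sums form a space with $t=4$ that is invariant under $G$ and under $u\mapsto uf$, and $\delta=q=1+d/2$. This map is synchronized, but a proof must use more than the existence of such a space.

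\begin{prob}
Remove the restriction $q\ge27$ from the first assertion of Theorem~\ref{lie}.
\end{prob}

The next question is much weaker than the conjecture. By Theorem~\ref{fixed}, it concerns only groups of Lie type with bounded stabilizers, and product actions built from them.

\begin{prob}
Is it true, for each $\delta$, that only finitely many primitive groups fail to synchronize a map of rank $n-\delta$?
\end{prob}

The irreversible command in our opening example has rank $n/3$, and we know of no unsynchronized singular map with a larger proportion.

\begin{prob}
Does a primitive group of degree $n$ synchronize every singular map of rank greater than $n/3$?
\end{prob}

\end{document}
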